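\documentclass[twocolumn,secnumarabic,amssymb,amsmath,nobibnotes,aps,prl]{revtex4}
\begin{document}
\title{Additive Mean Entropies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Additive means can be classified without assuming a generating function or any
monotonicity. The additive means of integer code lengths that are H\"older
continuous in the probabilities correspond, one to one and in an order preserving
way, to the measurable functions from the real line to the unit interval. The mean
is the least length plus the integral of this function against the escort variance.
The same holds for real lengths, given continuity in the lengths. The H\"older
exponent may decrease with the number of lengths so long as the product of the two
is unbounded, and this condition is sharp. Means that respect the likelihood ratio
order are mixtures of escort averages. Means with the weakest form of R\'enyi's
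mean-value property are Gini means or their limits. Neither of these statements
needs a H\"older condition. The classification carries over to entropies of complete
distributions, and decides which entropies lie between those of Shannon and Hartley
and which error functions measure the extent of a distribution.
\end{abstract}
\maketitle

\section{Entropy and mean code lengths}
R\'enyi \cite{Renyi} arrived at his entropies by asking that an entropy be a mean
of the amounts of information $-\ln p_i$, and that it be additive for independent
events. In coding terms, one averages lengths $n_i$ that occur with probabilities
$p_i$, and then puts $n_i=-\ln p_i$. We use natural logarithms, since the size of
the alphabet only fixes the unit of length.

If the mean has a generating function, so that it reads
$\phi^{-1}\{\sum_ip_i\phi(n_i)\}$, additivity forces $\phi$ to be affine or
exponential \cite{Nagumo,Renyi,Daroczy}. This leaves the arithmetic and exponential
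mean lengths \cite{Campbell65}, and with them the Shannon and R\'enyi entropies.
Lavenda \cite{Lavenda} made this dichotomy the criterion for a measurable entropy,
and argued that such means cannot be escort averages.

The generating function is, however, a separate assumption. Acz\'el and Dar\'oczy
\cite{AD} admitted a weight function as well and found a family with two parameters,
and Dar\'oczy and P\'ales \cite{DP} took up the problem for deviation means. Other
authors replaced the formula by an order. Gerber and Goovaerts \cite{GG} obtained
mixtures of escort averages, known in insurance as Esscher premiums, by assuming
that the mean respects the order which these averages themselves define. Goovaerts
\emph{et al.}\ \cite{GKLT} did the same for exponential means.

The strongest result of this kind is due to Mu, Pomatto, Strack and Tamuz
\cite{MPST}: an additive mean that is nondecreasing in the lengths is a mixture of
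exponential means. Its counterpart for entropies says that an additive, normalized
entropy which ignores impossible events and never decreases under mixing is a
mixture of R\'enyi entropies \cite{MPST21,GT,RHT}. Mattner \cite{Mattner} assumes no
order and obtains linear combinations of cumulants, but his functionals must be
defined and continuous on all laws with finite moments, which already excludes the
exponential means.

We assume neither a formula nor an order. Let $X$ be a random length taking finitely
many values $n_i$, of either sign, with probabilities $p_i>0$. A function $L$ of the
distribution of $X$ is an \emph{additive mean} if
\begin{equation}
\min X\le L(X)\le\max X, \label{eq:mean}
\end{equation}
which is Cauchy's definition of a mean, and
\begin{equation}
L(X+Y)=L(X)+L(Y) \label{eq:add}
\end{equation}
for independent $X$ and $Y$. Taking $Y$ constant shows that $L$ commutes with
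translations.

An additive mean of integer lengths will be called \emph{regular} if, for every $N$,
it is locally H\"older continuous in the positive probabilities of the lengths
$0,1,\ldots,N$, with an exponent $\gamma_N\in(0,1]$ such that
\begin{equation}
\sup_N\,N\gamma_N=\infty. \label{eq:reg}
\end{equation}
Any fixed exponent will do, and no uniformity is asked of the constants. For real
lengths we require the same of $0,1/\ell,\ldots,N/\ell$ for each positive integer
$\ell$, together with continuity in the $n_i$ at fixed $p$. We shall see that
monotone means are regular, so that the theorem of \cite{MPST} becomes a special case.

\section{Additive means}
Let
\[
K(t)=\ln\sum_ip_ie^{tn_i},
\]
and let $X^t$ take the values $n_i$ with the escort probabilities
$p_ie^{tn_i-K(t)}$ \cite{Beck}. Then $K'(t)$ is the escort average and $K''(t)$ the
escort variance. As $t$ runs over the line, $K'$ rises from $\min X$ to $\max X$.
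Hence $K''\ge0$ has integral $\Delta=\max X-\min X$.

Our main result holds for integer and for real lengths alike.

\emph{The regular additive means are exactly
\begin{equation}
L_m(X)=\min X+\int_{-\infty}^{\infty}m(t)K''(t)\,dt, \label{eq:main}
\end{equation}
where $m$ is a measurable function with $0\le m\le1$. Moreover,
\begin{equation}
L_m\le L_{m'}\quad\Longleftrightarrow\quad m\le m'\ \mbox{a.e.} \label{eq:comp}
\end{equation}
In particular, the mean determines $m$ almost everywhere.}

We call $m$ the \emph{profile} of the mean. That every profile gives a regular
additive mean is quickly checked. Both $\min X$ and $K$ are additive, and the
integral lies between $0$ and $\Delta$. If each $\ln p_i$ changes by at most $\eta$,
each escort probability changes by a factor between $e^{-2\eta}$ and $e^{2\eta}$.
Now $K''$ is a quadratic form in the escort probabilities with nonnegative
coefficients $(n_i-n_j)^2/2$, so it changes by a factor between $e^{-4\eta}$ and
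$e^{4\eta}$. Thus $L_m$ is locally Lipschitz in $p$. Finally, when $p$ and $n$
converge, so do $K''(t)$ and its integral $\Delta$. By Scheff\'e's lemma $K''$
converges in $L^1$, and $L_m$ is continuous in $p$ and $n$ jointly.

The familiar means have the simplest profiles. The step $m_{a,a}$, equal to $1$ for
$t<a$ and $0$ for $t>a$, gives $K'(a)$. The ramp $m_{a,b}$, which descends linearly
from $1$ at $t=a$ to $0$ at $t=b$ and is constant on either side, gives
\begin{equation}
\frac{K(b)-K(a)}{b-a}
=\frac1{b-a}\ln\frac{\sum_ip_ie^{bn_i}}{\sum_ip_ie^{an_i}}. \label{eq:Gini}
\end{equation}
This is the logarithm of a Gini mean of the numbers $e^{n_i}$. The exponential means
$K(\tau)/\tau$ are the ramps with a corner at the origin. A constant profile gives a
convex combination of $\min X$ and $\max X$.

These are a small part of the whole. By (\ref{eq:comp}) the regular additive means
form a lattice, and its extreme points, as a convex set, are the means whose profiles
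take only the values $0$ and $1$. One of them is
\[
K'(t_1)-K'(t_2)+K'(t_3),\qquad t_1<t_2<t_3,
\]
which is a mixture neither of exponential means nor of escort averages, since its
profile is not monotone.

\section{Zeros of the generating polynomial}
We now show that there are no other regular additive means. Take the lengths to be
integers, with $\min X=0$, and consider $P(w)=\sum_ip_iw^{n_i}$. For any polynomial
$P$ with nonnegative coefficients and $P(0)>0$, write $L[P]$ for the mean of the
distribution generated by $P/P(1)$. Then
\begin{equation}
L[PQ]=L[P]+L[Q],\qquad 0\le L[P]\le\deg P. \label{eq:poly}
\end{equation}

A theorem of Poincar\'e and P\'olya \cite[Thm.~56]{HLP} states that if a real
polynomial $Q$ is positive on $[0,\infty)$, then all the coefficients of
$(1+w)^kQ(w)$ are positive for large $k$. We may therefore define
\[
L[Q]=L[(1+w)^kQ]-kL[1+w].
\]
This does not depend on $k$, agrees with the previous definition, and remains
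additive. Sandomirskiy and Tamuz \cite{ST} used such an extension in their
characterization of the Boltzmann distribution.

For $\omega$ in the cut plane $\Omega=\mathbb C\setminus[0,\infty)$ put
\[
g(\omega)=\tfrac12L[(w-\omega)(w-\bar\omega)].
\]
Clearly $g(\bar\omega)=g(\omega)$, and $g$ is continuous because one value of $k$
serves for all $\omega$ near a given point. Factoring $Q^2$ gives
\begin{equation}
L[Q]=\sum_{Q(\omega)=0}g(\omega), \label{eq:zeros}
\end{equation}
where zeros are counted with multiplicity.

\emph{Regularity makes $g$ harmonic.} Fix $\omega\in\Omega$, and choose $d$ such that
$(1+w)^{d-2}(w-\omega)(w-\bar\omega)$ has positive coefficients. By (\ref{eq:reg})
there is an $N$ for which $j=\lfloor N/d\rfloor$ satisfies $j\gamma_N>2$. For small
complex $z$ consider the real polynomial
\[
P_z=(1+w)^{N-2j}\,[(w-\omega)^j-z^j]\,[(w-\bar\omega)^j-\bar z^j].
\]
Here $P_0$ is the $j$th power of the polynomial just chosen, times $(1+w)^{N-jd}$, so
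all its $N+1$ coefficients are positive. Those of $P_z$ differ from them by
$O(|z|^j)$. Hence $L[P_z]-L[P_0]=O(|z|^{j\gamma_N})$, and (\ref{eq:zeros}) yields
\[
\sum_{l=0}^{j-1}\left[g(\omega+ze^{2\pi il/j})-g(\omega)\right]=o(|z|^2),
\]
uniformly in $\arg z$. On averaging over $\arg z$,
\begin{equation}
\frac1{2\pi}\int_0^{2\pi}g(\omega+\rho e^{i\theta})\,d\theta-g(\omega)=o(\rho^2).
\label{eq:Blaschke}
\end{equation}

This is Blaschke's criterion for harmonicity \cite{Blaschke}, whose proof takes a few
lines. On a closed disc in $\Omega$, let $f$ be $g$ minus the harmonic function with
the same boundary values. If $f$ were positive somewhere,
$f(\omega)+\epsilon|\omega|^2$ would have an interior maximum for small $\epsilon>0$.
But by (\ref{eq:Blaschke}) its circular averages exceed its value there by
$\epsilon\rho^2+o(\rho^2)$. The same applies to $-f$, so $f=0$.

\emph{The bounds on the mean control the integrals of $g$ over arcs.} Let $r>0$,
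$0<\varphi<\pi$ and $\delta=\varphi/N$. The $q$-binomial theorem with
$q=e^{2i\delta}$ reads
\begin{eqnarray}
\lefteqn{\prod_{j=1}^N\left(1+e^{i(2j-N-1)\delta}\,\frac wr\right)}\nonumber\\
&=&\sum_{k=0}^N\left(\frac wr\right)^k
\prod_{j=1}^k\frac{\sin(N-j+1)\delta}{\sin j\delta}. \label{eq:arc}
\end{eqnarray}
These polynomials are known from the work of Suffridge \cite{Suffridge}; the possible
limiting distributions of zeros of polynomials with positive coefficients are
described in \cite{BE}. Every sine in (\ref{eq:arc}) is positive. The zeros are the
midpoints of $N$ equal parts of the arc $|w|=r$, $|\arg w-\pi|\le\varphi$.

Insert (\ref{eq:arc}) into (\ref{eq:poly}) and (\ref{eq:zeros}), divide by $N$, and
let $N\to\infty$. The average of $g$ over the arc is seen to lie between $0$ and $1$.
By the symmetry of $g$, the function
\begin{equation}
v(re^{i\theta})=\int_\theta^\pi g(re^{i\theta'})\,d\theta',\qquad0<\theta<\pi,
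\label{eq:v}
\end{equation}
therefore satisfies
\begin{equation}
0\le v(re^{i\theta})\le\pi-\theta. \label{eq:vbound}
\end{equation}

It is also harmonic. In the coordinates $t=\ln r$ and $\theta$ we have
$g_{tt}=-g_{\theta\theta}$, so that
\[
v_{tt}+v_{\theta\theta}=-g_\theta|_{\theta=\pi}=0,
\]
again by symmetry. By Fatou's theorem, a bounded harmonic function in the upper half
plane has boundary values almost everywhere and is their Poisson integral
\cite[Ch.~I]{Garnett}. According to (\ref{eq:vbound}) these values vanish on the
negative axis, and at $x>0$ they can be written as $\pi m(\ln x)$ with $0\le m\le1$.
Thus
\begin{equation}
v(\omega)=\int_0^\infty m(\ln x)\,\mathrm{Im}\frac1{x-\omega}\,dx. \label{eq:Poisson}
\end{equation}
Since $g=-v_\theta$, we get
\begin{equation}
g(\omega)=\mathrm{Re}\int_{-\infty}^\infty m(t)\,
\frac{-\omega e^t}{(e^t-\omega)^2}\,dt, \label{eq:g}
\end{equation}
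which extends to all of $\Omega$ by symmetry and continuity. On the other hand,
$K(t)=\ln P(e^t)$ gives
\[
K''(t)=\sum_{P(\omega)=0}\frac{-\omega e^t}{(e^t-\omega)^2}.
\]
Summing (\ref{eq:g}) over the zeros of $P$ proves (\ref{eq:main}).

For (\ref{eq:comp}), let $m$ be bounded and measurable, of either sign, and suppose
that $\int mK''dt\ge0$ for all integer-valued $X$. This integral is the sum over the
zeros of the function $g$ defined by (\ref{eq:g}). The polynomials (\ref{eq:arc}) then
show that (\ref{eq:v}) is nonnegative. But (\ref{eq:v}) is the Poisson integral
(\ref{eq:Poisson}), so $m\ge0$ almost everywhere. Applying this to a difference of
profiles gives one direction of (\ref{eq:comp}); the other is obvious.

For real lengths, apply what has been proved to $\ell L(X/\ell)$. After rescaling $t$,
this gives (\ref{eq:main}) for lengths in $\mathbb Z/\ell$. All these lattices contain
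the integers, so by (\ref{eq:comp}) they have the same profile. Formula
(\ref{eq:main}) thus holds for rational lengths, and both of its sides are continuous
in the lengths. This completes the proof.

\section{Irregular means}
\emph{Condition (\ref{eq:reg}) cannot be replaced by $N\gamma_N\ge C$ for large $N$,
however large the constant $C$.} In particular, continuity is not enough.

Fix $R>0$, let $h(z)=(1-|z|/R)_+/eR$, and put
\begin{equation}
L(X)=\min X+\sum_{F(\zeta)=0}h(\zeta), \label{eq:exotic}
\end{equation}
where $F(z)=\sum_ip_ie^{zn_i}$. This is additive, and by Hurwitz's theorem it is
continuous in $p$ and $n$. After a translation to $\min X=0$ we have $F(0)=1$ and
$|F(z)|\le e^{\Delta|z|}$. Jensen's formula on the circle of radius $eR$ then allows at
most $eR\Delta$ zeros in $|z|\le R$. The sum in (\ref{eq:exotic}) lies between $0$ and
$\Delta$, so $L$ is an additive mean.

On the lengths $0,1/\ell,\ldots,N/\ell$, a zero in $|z|\le R$ has multiplicity
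$j\le eRN$. By the Weierstrass preparation theorem, the zeros into which it splits are
those of a monic polynomial of degree $j$ with coefficients analytic in $p$. The zeros
of such polynomials, suitably matched, are locally H\"older continuous in the
coefficients with exponent $1/j$ \cite[App.~A]{Ostrowski}. As $h$ is Lipschitz, we may
take $\gamma_N=\min\{1,1/(eRN)\}$, and $R$ is as small as we please.

Yet (\ref{eq:exotic}) has no profile. For the two lengths $0$ and $N>\pi/R$ the zeros
are $[\ln(p_0/p_N)+(2l+1)\pi i]/N$, $l\in\mathbb Z$. Hence $L>0$ when $p_0=p_N$, while
$L=0$ when $p_0/p_N>e^{RN}$. Since $K''>0$, the second fact would force $m=0$, which
contradicts the first. We make no attempt to classify the irregular means.

\section{Mixtures of escort averages}
Regularity follows from a weak form of monotonicity. Write $X\preceq\tilde X$ if both
take the same values and the likelihood ratio $\tilde p_i/p_i$ is nondecreasing in
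$n_i$. This implies stochastic dominance, but not conversely.

\emph{An additive mean of integer lengths is nondecreasing for $\preceq$ if and only if
\begin{equation}
L(X)=\int K'(t)\,\mu(dt) \label{eq:mix}
\end{equation}
for a probability measure $\mu$ on $[-\infty,\infty]$. The same is true of real lengths
if $L$ is continuous in the $n_i$.}

Passing to escorts preserves $\preceq$, so (\ref{eq:mix}) is nondecreasing. Conversely,
if $L$ is nondecreasing for $\preceq$, then $L(X^s)$ is nondecreasing in $s$, and we may
form
\begin{equation}
A_\epsilon(X)=\frac1\epsilon\int_0^\epsilon L(X^s)\,ds. \label{eq:smooth}
\end{equation}
The escort of an independent sum is the independent sum of the escorts. Hence
$A_\epsilon$ is an additive mean, nondecreasing for $\preceq$, and
\[
|A_\epsilon(X^s)-A_\epsilon(X)|\le|s|\Delta/\epsilon.
\]
If $|\ln(\tilde p_i/p_i)|\le\eta$ on the lengths $0,\ldots,N$, then
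$X^{-2\eta}\preceq\tilde X\preceq X^{2\eta}$. So $A_\epsilon$ is locally Lipschitz in
$p$, and has a profile.

As $\epsilon$ decreases to zero along a sequence, $A_\epsilon$ decreases. By
(\ref{eq:comp}) the profiles decrease to a limit $m$, and
\[
\lim_{s\downarrow0}L(X^s)=L_m(X)
\]
for every $X$. The right-hand limits of the monotone function $s\mapsto L(X^s)$ thus
form the continuous function $L_m(X^s)$. It can have no jumps, and $L=L_m$.

Replacing $X$ by $X^s$ amounts to replacing $m(t)$ by $m(t-s)$. By (\ref{eq:comp}),
$m(t-s)\ge m(t)$ almost everywhere for each $s>0$, so $m$ may be taken nonincreasing.
Writing $m(t)=\mu((t,\infty])$ and interchanging integrals turns (\ref{eq:main}) into
(\ref{eq:mix}). For real lengths the argument gives regularity on every lattice, and
(\ref{eq:main}) applies.

This puts the objection of \cite{Lavenda} in its proper form. A ramp is not a step, so
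no exponential mean with $\tau\ne0$ is an escort average with a fixed parameter. But it
is a uniform mixture of them, and the escort averages are themselves extreme additive
means.

To see how stronger assumptions restrict $\mu$, put $u=e^t/(1+e^t)$. If $f$ is a real
polynomial of degree at most $N$, then
\[
Q_s(w)=(1+w)^N\left[1+sf\!\left(\frac w{1+w}\right)\right]
\]
has positive coefficients for small $|s|$, and (\ref{eq:mix}) gives
\begin{equation}
L[Q_s]=L[Q_0]+s\Lambda(f)-\tfrac12s^2\Lambda(f^2)+O(s^3), \label{eq:expand}
\end{equation}
where
\[
\Lambda(f)=\int_{\mathbb R}f'(u)\,u(1-u)\,\mu(dt).
\]

Suppose that $L$ is nondecreasing for stochastic dominance, as in \cite{MPST}. It is
then nondecreasing for $\preceq$, and it is continuous in the lengths because it
commutes with translations. The choice $f=(2u-1)u^j(1-u)^{N-1-j}$ gives
$Q_s=Q_0+sw^j(w-1)$, which moves probability from $j$ to $j+1$. So $\Lambda(f)\ge0$.
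The Bernstein polynomials of a function $B\in C^1[0,1]$ converge to it uniformly
together with their first derivatives \cite{Lorentz}, whence $\Lambda((2u-1)B)\ge0$
whenever $B\ge0$.

It follows that $\int\psi'd\mu\ge0$ for nonnegative test functions $\psi$ on
$(0,\infty)$, with the opposite sign on $(-\infty,0)$. Apart from atoms at $0$ and
$\pm\infty$, the measure $\mu$ therefore has a density that falls off on both sides of
the origin. Such a density is a mixture of uniform ones on intervals ending at the
origin, so $L$ is a mixture of the means $K(\tau)/\tau$, $-\infty\le\tau\le\infty$.
This is the theorem of \cite{MPST}; arbitrary bounded lengths are reached by rounding
up and down.

\section{The mean-value property}
R\'enyi's mean-value postulate specifies how the mean of a union is formed from the
means of its parts. Let us retain only its weakest consequence, that the mean of a
mixture of two distributions lies between their means. Under the additional assumption
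of monotonicity, this property was shown in \cite{MPST} to select (\ref{eq:Gini}) with
$a\le0\le b$. Neither monotonicity nor regularity need be assumed.

\emph{The additive means of integer lengths with the mean-value property are exactly
the means (\ref{eq:Gini}), the escort averages $K'(a)$, and the convex combinations of
$\min X$ and $\max X$. The same is true of real lengths if $L$ is continuous in the
$n_i$.}

For the first two kinds, each of $L\ge c$ and $L\le c$ is a linear inequality in $p$,
and so is preserved by mixing. For the third, let $\min X\le\min Y$. If
$\max X\ge\max Y$, a proper mixture has the same mean as $X$. Otherwise its mean is at
least that of $X$ and at most that of $Y$.

Conversely, let $L$ have the mean-value property. Split $X$ into its conditional
distributions $X_-$ below, and $X_+$ at or above, some threshold. By (\ref{eq:mean}),
$L(X_-)\le L(X_+)$, and so $L(X)\le L(X_+)$. Multiplying the probabilities in the upper
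part by a factor greater than one, and normalizing, mixes $X$ with $X_+$ and cannot
lower $L$. Every nondecreasing likelihood ratio is a product of such steps. Hence
(\ref{eq:mix}) holds. If $\mu(\mathbb R)=0$ we have the third kind of mean, so suppose
that $\kappa=\mu(\mathbb R)>0$.

The distribution of $Q_0$ is a mixture of those of $Q_s$ and $Q_{-s}$. By
(\ref{eq:expand}), $\Lambda(f)=0$ must imply $\Lambda(f^2)=0$. By polarization, the
kernel of $\Lambda$ is closed under products. Up to a positive factor,
$\Lambda(f)=\int f'd\nu$, where $\nu$ is the probability distribution of $u$
proportional to $u(1-u)\mu(dt)$. Let $c$ be its mean, $\sigma^2$ its variance, $M_k$
its central moments, and $y=u-c$. The kernel contains $y^2$ and $y^3-3\sigma^2y$, and
therefore $y^{2k+2}$ and $y^{2k}(y^3-3\sigma^2y)$ for all $k\ge0$. This says that
$M_{2k+1}=0$ and
\[
(2k+3)M_{2k+2}=3\sigma^2(2k+1)M_{2k},
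\]
so that $M_{2k}=(3\sigma^2)^k/(2k+1)$. A distribution on $[0,1]$ is determined by its
moments, and $\nu$ is uniform on an interval or is a point mass. Since
$du=u(1-u)\,dt$, the same is true of the restriction of $\mu$ to $\mathbb R$. The
interval is bounded because $\mu$ is finite.

It remains to exclude atoms at infinity. Suppose that $\beta=\mu(\{\infty\})>0$. Take
$N>1/\beta$ and $k=\lfloor\beta N\rfloor$, so that $0<k<N$. Let $X$ equal $N$ with
probability $\epsilon$ and $0$ otherwise, and mix $X$ and the constant $k$ with weights
$\epsilon$ and $1-\epsilon$. As $\epsilon\to0$, the mean of $X$ tends to $\beta N$,
while that of the mixture tends to $\beta N+\kappa k$. The latter exceeds both
$\beta N$ and $k$, a contradiction. Considering $-L(-X)$ disposes of an atom at
$-\infty$.

\section{Entropies of complete distributions}
Substituting $n_i=-\ln p_i$ in (\ref{eq:main}) gives
\begin{equation}
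S_m(p)=-\ln\max_ip_i+\int_{-\infty}^\infty m(t)V_t(p)\,dt, \label{eq:S}
\end{equation}
where $V_t(p)$ is the variance of $-\ln p_i$ under the escort probabilities
$p_i^{1-t}/\sum_jp_j^{1-t}$. It might be thought that tying the lengths to the
probabilities leaves room for further entropies. It does not.

Let $S(p)$ be defined on complete distributions with any finite number of positive
entries. We call it an \emph{additive mean entropy} if it is symmetric and continuous,
if $S(p\otimes q)=S(p)+S(q)$, and if it lies between the least and the greatest of the
$-\ln p_i$.

Given levels $x_j$ with integer degeneracies $d_j\ge1$, put $Z=\sum_jd_je^{-x_j}$, and
let $p$ have $d_j$ entries equal to $e^{-x_j}/Z$. Let $Y$ take the value $x_j$ with
probability $d_j/\sum_kd_k$, and define
\begin{equation}
\tilde L(Y)=S(p)-\ln Z. \label{eq:Ltilde}
\end{equation}
Multiplying all the degeneracies by an integer $c$ adds $\ln c$ to both $S$ and
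$\ln Z$, so (\ref{eq:Ltilde}) depends only on the distribution of $Y$. It is an additive
mean of the distributions with rational probabilities. We call $S$ \emph{regular} if
$\tilde L$ obeys the H\"older condition (\ref{eq:reg}) on these distributions, for the
levels $0,1/\ell,\ldots,N/\ell$ and each $\ell$.

\emph{The regular additive mean entropies are exactly (\ref{eq:S}), and
$S_m\le S_{m'}$ if and only if $m\le m'$ almost everywhere.}

Indeed, $\tilde L$ extends by continuity, preserving (\ref{eq:mean}) and
(\ref{eq:add}), to arbitrary positive probabilities on consecutive lattice points. Only
such distributions were needed to construct the profile. Any other lattice distribution
acquires consecutive support when a suitable binomial variable is added to it. So
$\tilde L$ is given by (\ref{eq:main}) for rational levels, and by the continuity of $S$
for all levels. The escort variance of $Y$ at $t-1$ is $V_t(p)$, and a shift of the
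profile gives (\ref{eq:S}). The same identity proves the converse, and the comparison
follows from (\ref{eq:comp}) because rational probabilities are dense.

The Shannon entropy $S_S$ has the profile $m_{0,0}$, and the Hartley entropy $S_H$, the
logarithm of the number of entries, has $m_{0,1}$. Hence $S_m$ is greatest at the
uniform distribution exactly when $m\le m_{0,1}$. The hierarchy $S_S\le S_m\le S_H$,
noted in \cite{Lavenda} for R\'enyi entropies, holds exactly when, almost everywhere,
\[
m=1\ \mbox{ for }t<0,\qquad m\le(1-t)_+\ \mbox{ for }t>0.
\]
An example that is not a mixture of R\'enyi entropies is
$S_S+\frac13\int_{1/3}^{2/3}V_t\,dt$.

For complete distributions, the mean-value property says that
$S(\lambda p\cup(1-\lambda)q)$ lies between $S(p)-\ln\lambda$ and
$S(q)-\ln(1-\lambda)$. With it, regularity is again superfluous.

\emph{The additive mean entropies with the mean-value property are exactly the
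Acz\'el-Dar\'oczy entropies
\[
\frac1{b-a}\ln\frac{\sum_ip_i^{1-b}}{\sum_ip_i^{1-a}},
\]
their limits for $b\to a$, and the convex combinations of $-\ln\max_ip_i$ and
$-\ln\min_ip_i$.}

These entropies inherit the property from the corresponding means. In the other
direction, (\ref{eq:Ltilde}) has the mean-value property for rational mixtures, and so,
as before, is nondecreasing for $\preceq$ among rational distributions. Extend it to a
nondecreasing mean $\bar L$ by taking the supremum of $\tilde L(U)$ over rational
$U\preceq Y$.

For $s>0$, any distribution on the same values that is close enough to $Y^{-s/2}$ lies
between $Y^{-s}$ and $Y$. Choose rational approximations to $Y_1^{-s/2}$ and
$Y_2^{-s/2}$. Their independent sum approximates $(Y_1+Y_2)^{-s/2}$, and the additivity
of $\tilde L$ gives
\begin{eqnarray*}
\bar L(Y_1^{-s})+\bar L(Y_2^{-s})&\le&\bar L(Y_1+Y_2),\\
\bar L((Y_1+Y_2)^{-s})&\le&\bar L(Y_1)+\bar L(Y_2).
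\end{eqnarray*}
Apply this to $Y_1^t$ and $Y_2^t$ and let $s\to0$. A monotone function has countably
many jumps, so $\bar L$ is additive on this pair for almost every $t$. The averages
(\ref{eq:smooth}) formed from $\bar L$ are therefore additive, and additivity was used
nowhere else in deriving (\ref{eq:mix}). Thus $\bar L$ has the form (\ref{eq:mix}) on
each lattice, and $S$ is regular. By continuity the mean-value property extends to real
probabilities, and the classification of the preceding section applies.

\section{Error functions and extent}
Let $q$ be a positive, possibly incomplete, estimate of $p$, and let $X$ take the values
$\ln(p_i/q_i)$ with probabilities $p_i$. Each profile defines an additive error function
$\mathcal E_m(q|p)=L_m(X)$. The Shannon error function
$\mathcal E_S=\sum_ip_i\ln(p_i/q_i)$ belongs to $m_{0,0}$, that of R\'enyi with
parameter $\tau>0$ to $m_{-\tau,0}$, and $-\ln\sum_iq_i$ to $m_{-1,0}$.

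Up to a translation, every $X$ arises in this way from a complete $q$. It follows from
(\ref{eq:comp}) that $\mathcal E_m\ge0$ for all complete distributions if and only if
$m\ge m_{-1,0}$ almost everywhere. Likewise, the bounds
\[
e^{-\mathcal E_S(q|p)}\le e^{-\mathcal E_m(q|p)}\le\sum_iq_i,
\]
which place a measure of extent between the geometric mean and the range
\cite{Campbell66,Lavenda}, hold for all $p$ and $q$ if and only if
$m_{-1,0}\le m\le m_{0,0}$ almost everywhere. The R\'enyi error functions with
$0<\tau\le1$ are straight lines drawn across the triangle between these two profiles,
and every other measurable graph in that triangle obeys the same bounds.

\end{document}
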